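\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{corr}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{convention}[theo]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CR}{\mathcal{R}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Cc}{\mathrm{C}^{\infty}_{c}}
\newcommand{\Cs}{\mathrm{C}^{\infty}_{c,\sigma}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title[The Stokes operator in exterior Lipschitz domains]{The Stokes operator in exterior Lipschitz domains: a short proof of the $\L^p$-theory}
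\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Tolksdorf and Watanabe on the Stokes operator in an exterior Lipschitz domain $\Omega\subset\BR^n$, $n\geq 3$. For $|1/p-1/2|<1/(2n)+\varepsilon$, these assert maximal regularity, bounded analyticity of the Stokes semigroup, and $\L^p$-$\L^q$-estimates for the semigroup and its gradient. As in the original proof, we start from the known theory on bounded Lipschitz domains. We pass to $\Omega$ by two cut-offs and the energy inequality. The same argument covers small and large resolvent parameters, and no error term has to be small or compact.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $\Omega\subset\BR^n$, $n\geq3$, be the exterior of a bounded Lipschitz domain. We are interested in $\L^p$-bounds for the system
\begin{align}\label{eq:res}
\left\{\begin{aligned}
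\lambda u-\Delta u+\nabla\pi&=f&&\text{in }\Omega,\\
\dv u&=0&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{align}
that are uniform for $\lambda$ in a sector $\Sigma_\theta:=\{z\in\BC\setminus\{0\}\mid|\arg z|<\theta\}$ with $\theta>\pi/2$.

On bounded Lipschitz domains such bounds are due to Shen~\cite{She}, who settled a question of Taylor~\cite{Tay} by proving them in the range
\begin{align}\label{eq:range}
\Big|\frac1p-\frac12\Big|<\frac1{2n}+\varepsilon.
\end{align}
In the same range, Kunstmann and Weis~\cite{KW} obtained maximal regularity, and Tolksdorf~\cite{Tol} identified the domain of the square root of the Stokes operator. Tolksdorf and Watanabe~\cite{TW} then used these results to treat exterior domains. Our aim is to reach their conclusions from the same starting point by a much shorter route.

We use their definition of the Stokes operator. For an open set $\Xi$, let $\Cs(\Xi)$ be the space of solenoidal test fields, and let $\L^p_\sigma(\Xi)$ and $\W^{1,p}_{0,\sigma}(\Xi)$ be its closures in $\L^p$ and $\W^{1,p}$. Let $A_2$ be the self-adjoint operator on $\L^2_\sigma(\Omega)$ given by the form $\int\nabla u:\nabla\overline v$ on $\W^{1,2}_{0,\sigma}(\Omega)$. Then $A_p$ is the closure in $\L^p_\sigma(\Omega)$ of the restriction of $A_2$ to
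\begin{align}\label{eq:part}
\{u\in\CD(A_2)\cap\L^p_\sigma(\Omega)\mid A_2u\in\L^p_\sigma(\Omega)\}.
\end{align}
Closability will be part of the proof.

\begin{theo}\label{th:semigroup}
For every exterior Lipschitz domain $\Omega\subset\BR^n$, $n\geq3$, there is $\varepsilon>0$ such that the following holds whenever $p$ and $q$ satisfy~\eqref{eq:range}. The operator $A_p$ is closed and densely defined, the inclusion $\CD(A_p)\subset\W^{1,p}_{0,\sigma}(\Omega)$ is continuous, and $-A_p$ generates a bounded analytic semigroup $(T(t))_{t\geq0}$ on $\L^p_\sigma(\Omega)$. If $p\leq q$, then for $t>0$ and $f\in\L^p_\sigma(\Omega)$ we have $T(t)f\in\L^q_\sigma(\Omega)$ and
\begin{align}\label{eq:LpLq}
\|T(t)f\|_{\L^q(\Omega)}\leq Ct^{-\frac n2(\frac1p-\frac1q)}\|f\|_{\L^p(\Omega)}.
\end{align}
If $p\leq q<n$, then also
\begin{align}\label{eq:grad}
\|\nabla T(t)f\|_{\L^q(\Omega)}\leq Ct^{-\frac12-\frac n2(\frac1p-\frac1q)}\|f\|_{\L^p(\Omega)}.
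\end{align}
\end{theo}

An operator $A$ on a Banach space $X$ has \emph{maximal regularity} if, for all $1<s<\infty$, $f\in\L^s(0,\infty;X)$, and $u_0\in(X,\CD(A))_{1-1/s,s}$, the problem $\partial_tu+Au=f$, $u(0)=u_0$ has a unique solution, and
\begin{align*}
\|\partial_tu\|_{\L^s(0,\infty;X)}+\|Au\|_{\L^s(0,\infty;X)}\leq C\big(\|f\|_{\L^s(0,\infty;X)}+\|u_0\|_{(X,\CD(A))_{1-1/s,s}}\big).
\end{align*}

\begin{theo}\label{th:MR}
For $\Omega$, $\varepsilon$, and $p$ as in Theorem~\ref{th:semigroup}, the operator $A_p$ has maximal regularity on $\L^p_\sigma(\Omega)$.
\end{theo}

These are Theorems~1.1 and~1.2 of~\cite{TW}, except that~\eqref{eq:grad} is stated there only for $p\leq2$. Watanabe~\cite{Wat} later removed this restriction and added the case $q=n$, which we recover in Remark~\ref{rem:endpoint}. The third theorem of~\cite{TW}, on mild solutions of the Navier--Stokes equations, is deduced there from Theorem~\ref{th:semigroup} by the iteration scheme of Giga~\cite{Gig}. That deduction is unchanged, and we do not repeat it.

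The proof in~\cite{TW} builds an approximate resolvent and inverts the identity plus an error operator. For large $\lambda$, following Geissert \textit{et al}.~\cite{GHHSS}, the error is shown to be small. This needs the Helmholtz decomposition on $\Omega$, obtained by modifying the work of Lang and M\'endez~\cite{LM}, and a decay estimate for the pressure that rests on fractional powers. For small $\lambda$, in the spirit of Iwashita~\cite{Iwa}, the error operator is continued to $\lambda=0$ and inverted by Fredholm theory and a uniqueness argument. The later resolvent estimates of Geng and Shen~\cite{GS} for exterior $\mathrm C^1$-domains also use a compactness argument.

We need none of these steps, because we estimate the $\L^2$-solution, which already exists. Let $p\geq2$. If the right-hand side has bounded support, we cut the solution in an annulus where the right-hand side vanishes. The pressure is harmonic there, and the energy inequality bounds the cut-off error in $\L^p$. The two pieces are then controlled by the estimates on a bounded domain and on $\BR^n$. A general right-hand side is reduced to this case by subtracting a whole space solution, cut off in a second annulus. For $p\geq n$ this reduction loses a power of $|\lambda|$ near zero, and a Sobolev inequality with parameter recovers it. Duality gives the case $p<2$.

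Several of these ideas have precedents. Solenoidal cut-offs by means of Bogovski\u{\i}'s operator are standard~\cite{GHHSS,TW}. Farwig, Kozono, and Sohr~\cite{FKS} control localization errors by $\L^2$-estimates in their theory in $\L^2\cap\L^q$. For time-dependent problems in smooth exterior domains, Maremonti and Solonnikov~\cite{MS} and Hishida~\cite{His} compare with the whole space and treat the remainder by energy methods. Right-hand sides in divergence form are used in~\cite{GS}, and Liang~\cite{Lia} works with $\ell^2$-valued families of such problems on bounded $\mathrm C^1$-domains. Our contribution is to combine these devices into one direct estimate for all $\lambda$.

Section~\ref{sec:prelim} fixes the notation and contains the Sobolev inequality. Section~\ref{sec:model} collects the known estimates on $\BR^n$ and on bounded domains. Section~\ref{sec:cutoff} treats the cut-off, and Section~\ref{sec:exterior} proves the two theorems.

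\section{Preliminaries}\label{sec:prelim}
\noindent
We fix $n\geq3$ and $\theta\in(\pi/2,\pi)$, and write $B_r$ for the open ball of radius $r$ about the origin. Functions on subsets of $\BR^n$ are extended by zero. The orthogonal projection onto $\L^2_\sigma(\Xi)$ is $\BP_\Xi$. For matrix fields, $(\dv F)_i=\sum_k\partial_kF_{ik}$, and $(\nabla u)_{ik}=\partial_ku_i$.

\begin{defi}
A \emph{bounded Lipschitz domain} is a bounded, connected, open set that near each boundary point coincides, in suitable Cartesian coordinates, with the region above a Lipschitz graph. An \emph{exterior Lipschitz domain} is the complement of the closure of such a set.
\end{defi}

Thus $\Omega$ may have finitely many bounded components. By~\cite[Sec.~III.4]{Gal}, applied to each component,
\begin{align}\label{eq:density}
\W^{1,p}_{0,\sigma}(\Omega)=\{u\in\W^{1,p}_0(\Omega;\BC^n)\mid\dv u=0\}\qquad(1<p<\infty).
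\end{align}
We fix $R>0$ with $\BR^n\setminus\Omega\subset B_R$ and put
\begin{align*}
D:=\Omega\cap B_{R+2}.
\end{align*}
This set has finitely many components, each a bounded Lipschitz domain.

\subsection{Families and maximal regularity}
For Theorem~\ref{th:MR} we have to solve finitely many resolvent problems at once. For Theorem~\ref{th:semigroup} alone, one may take $N=1$ below. Let $N\in\BN$ and $\lambda_1,\dots,\lambda_N\in\Sigma_\theta$, and set
\begin{align*}
\mu_j:=|\lambda_j|^{1/2},\qquad\kappa_j:=\min\{\mu_j,1\}.
\end{align*}
A \emph{family} is an $N$-tuple $u=(u_j)_j$ of functions or distributions. We write
\begin{align*}
|u|:=\Big(\sum_{j=1}^N|u_j|^2\Big)^{1/2},\qquad\|u\|_{p,\Xi}:=\big\||u|\big\|_{\L^p(\Xi)},\qquad\|u\|_p:=\|u\|_{p,\BR^n}.
\end{align*}
Linear operators and expressions in $\lambda$, $\mu$, $\kappa$ act member by member. For instance, $\mu^\gamma u=(\mu_j^\gamma u_j)_j$. We abbreviate
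\begin{align*}
\nabla_\mu u:=(\mu u,\nabla u).
\end{align*}
\emph{The constants $C$ never depend on $N$ or on the $\lambda_j$.}

By the Khintchine--Kahane inequalities, $\|u\|_p$ is comparable to the norm of the Rademacher sum $\sum_jr_j(\cdot)u_j$ in $\L^2(0,1;\L^p)$ for $1<p<\infty$, see~\cite[Rem.~3.2]{DHP}. Hence an inequality $\|Tv\|_q\leq C\|Sv\|_r$ with fixed linear maps $S,T$ and $1<q,r<\infty$, valid for all $v$ in a vector space, extends to families. We use this without further mention. For the same reason, a set of operators on a closed subspace of $\L^p$ is $\CR$-bounded if and only if $\|(T_jf_j)_j\|_p\leq C\|f\|_p$ for all finite selections $T_j$ from the set and all families $f$.

The next result is due to Weis~\cite[Thm.~4.2]{Wei}. For the standard treatment of $u_0\neq0$ see~\cite[Sec.~2.2]{Lun}.

\begin{prop}\label{prop:Weis}
Let $A$ be closed and densely defined on a closed subspace of $\L^p$, $1<p<\infty$. If $\Sigma_\theta\subset\rho(-A)$ and $\{\lambda(\lambda+A)^{-1}\mid\lambda\in\Sigma_\theta\}$ is $\CR$-bounded, then $-A$ generates a bounded analytic semigroup and $A$ has maximal regularity.
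\end{prop}

\subsection{Weak solutions}
Let $\Xi$ be open and let $H$ be a family of vector-valued distributions. We say that a family $u$ \emph{solves the problem on $\Xi$ with datum $H$} if $u_j\in\W^{1,2}_{0,\sigma}(\Xi)$ and $\lambda_ju_j-\Delta u_j-H_j$ annihilates $\Cs(\Xi)$ for each $j$. By de Rham's theorem, the last condition means that $\lambda u-\Delta u+\nabla\pi=H$ in $\Xi$ for a family of distributions $\pi$.

We have $|\lambda_ja+b|\geq c(\mu_j^2a+b)$ for $a,b\geq0$, with $c=c(\theta)>0$. So, by the Lax--Milgram lemma, each datum $H=\mu f+\dv F$ with $f,F\in\L^2$ has exactly one solution, and it satisfies the \emph{energy inequality}
\begin{align}\label{eq:energy}
\|\nabla_\mu u\|_2\leq C\|(f,F)\|_2.
\end{align}
The solution on $\Omega$ with datum $f\in\L^2$, that is, the solution of~\eqref{eq:res}, is
\begin{align*}
U_\lambda f:=(\lambda+A_2)^{-1}\BP_\Omega f.
\end{align*}

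The following Sobolev inequality with parameter will handle small $\lambda$.

\begin{lemm}\label{lem:Sobolev}
Let $0\leq\gamma<1$ and $1<r<s<\infty$ satisfy $1/r-1/s=(1-\gamma)/n$. Then every family $u$ in $\W^{1,r}(\BR^n)$ satisfies $\|\mu^\gamma u\|_s\leq C\|\nabla_\mu u\|_r$.
\end{lemm}

\begin{proof}
By density we may take $u_j\in\Cc(\BR^n)$. For every unit vector $\omega$,
\begin{align*}
u_j(x)=-\int_0^\infty\partial_t\big(\e^{-\mu_jt}u_j(x+t\omega)\big)\dd t.
\end{align*}
Use $\mu_j^\gamma\e^{-\mu_jt}\leq t^{-\gamma}$, average over $\omega$, and apply Minkowski's inequality in $j$. This gives
\begin{align*}
|\mu^\gamma u(x)|\leq C\int_{\BR^n}\frac{|\nabla_\mu u(y)|}{|x-y|^{n-(1-\gamma)}}\dd y.
\end{align*}
The Hardy--Littlewood--Sobolev inequality concludes the proof.
\end{proof}

\section{The Stokes operators on the whole space and on bounded Lipschitz domains}\label{sec:model}
\noindent
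We quote three results on bounded domains, all of which are also inputs of~\cite{TW}. In the statement, (1) is~\cite[Thm.~11.1]{FMM}, (2) comes from~\cite{She} and~\cite[Prop.~13]{KW}, and (3) is~\cite[Thm.~1.1]{Tol}. They apply to $D$ component by component.

\begin{prop}\label{prop:bounded}
Let $\vartheta\in(0,\pi)$. There is $\varepsilon>0$ such that for all $p$ satisfying~\eqref{eq:range} the Stokes operator $A_{p,D}$ on $\L^p_\sigma(D)$ has the following properties.
\begin{enumerate}
\item $\BP_D$ induces a bounded projection of $\L^p(D;\BC^n)$ onto $\L^p_\sigma(D)$.
\item $\Sigma_\vartheta\cup\{0\}\subset\rho(-A_{p,D})$, and $\{\lambda(\lambda+A_{p,D})^{-1}\mid\lambda\in\Sigma_\vartheta\}$ is $\CR$-bounded.
\item $\CD(A_{p,D}^{1/2})=\W^{1,p}_{0,\sigma}(D)$ with equivalent norms.
\end{enumerate}
The resolvents, and hence the fractional powers, are consistent for different $p$.
\end{prop}

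\begin{convention}\label{conv}
We fix $\vartheta\in(\theta,\pi)$ and a number $0<\varepsilon\leq1/(2n)$ for which Proposition~\ref{prop:bounded} holds. An exponent $p$ is \emph{admissible} if it satisfies~\eqref{eq:range}. In that case the conjugate exponent $p'$ is admissible too, and $p<2^*:=2n/(n-2)$.
\end{convention}

\begin{lemm}\label{lem:model}
Let $p\geq2$ be admissible, let $\Xi=\BR^n$ or $\Xi=D$, and let $f,F$ be families in $\L^2\cap\L^p$. The solution on $\Xi$ with datum $\mu f+\dv F$ satisfies
\begin{align*}
\|\nabla_\mu u\|_p\leq C\|(f,F)\|_p.
\end{align*}
\end{lemm}

\begin{proof}
On $\BR^n$, the entries of $\nabla_\mu u_j$ arise from those of $(f_j,F_j)$ through the Fourier multipliers
\begin{align*}
\frac{\mu_j^{2-|\alpha|}\xi^\alpha}{\lambda_j+|\xi|^2}\Big(1-\frac{\xi\otimes\xi}{|\xi|^2}\Big)\qquad(|\alpha|\leq2).
\end{align*}
Since $|\lambda_j+|\xi|^2|\geq c(\mu_j^2+|\xi|^2)$, these satisfy Mikhlin's condition uniformly in $j$. The Hilbert space version of Mikhlin's theorem~\cite[Thm.~6.1.6]{BL}, applied to the diagonal symbol, gives the estimate.

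On $D$, write $A:=A_{2,D}$ and $V:=\nabla A^{-1/2}\BP_D$. By (1) and (3), $V$ is bounded on $\L^p$ and on $\L^{p'}$. Hence its $\L^2$-adjoint $V^*=\BP_DV^*$ maps $\L^p$ boundedly into $\L^p_\sigma(D)$. Put $M_k:=\mu^{2-k}A^{k/2}(\lambda+A)^{-1}$ for $k=0,1,2$. For $\phi\in\W^{1,2}_{0,\sigma}(D)$ we have $\langle F,\nabla\phi\rangle=\langle V^*F,A^{1/2}\phi\rangle$, and therefore
\begin{align*}
\mu u=M_0\BP_Df-M_1V^*F,\qquad\nabla u=V(M_1\BP_Df-M_2V^*F).
\end{align*}
As $\lambda$ ranges over $\Sigma_\theta$, the operators $M_0$ and $M_2=1-\lambda(\lambda+A)^{-1}$ are $\CR$-bounded on $\L^p_\sigma(D)$ by (2). The same holds for $M_1$, by the general fact that (2) on $\Sigma_\vartheta$ implies the $\CR$-boundedness of $|\lambda|^{1/2}A^{1/2}(\lambda+A)^{-1}$ on every smaller sector~\cite[Ex.~10.3.5]{HNVW}.
\end{proof}

\section{A cut-off estimate on an annulus}\label{sec:cutoff}
\noindent
In this section $p\geq2$ is admissible. We measure a family $H$ of distributions on $\BR^n$ by
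\begin{align*}
[H]:=\inf\big\{\|(f,F)\|_2+\|(f,F)\|_p\bigm|H=\mu f+\dv F\big\}.
\end{align*}
By~\eqref{eq:energy} and Lemma~\ref{lem:model}, the solution $u$ with datum $H$ satisfies $\|\nabla_\mu u\|_2\leq C[H]$ on any open set, and $\|\nabla_\mu u\|_p\leq C[H]$ on $\BR^n$ and on $D$.

For $a\in\{R,R+1\}$ let $K_a:=\{a<|x|<a+1\}\subset\Omega$, and choose a real function $\varphi_a\in\Cc(B_{a+1})$ that equals $1$ near $\overline{B_a}$. We drop the index $a$ for the rest of this section. Let $\CB$ be Bogovski\u{\i}'s operator on $K$, see~\cite[Sec.~III.3]{Gal}. It is a linear right inverse of the divergence on functions with mean zero, is bounded from $\L^r(K)$ to $\W^{1,r}_0(K;\BC^n)$ for all $1<r<\infty$, and maps test functions with mean zero to test fields.

If $u\in\W^{1,2}_{0,\sigma}(\BR^n)$, then $\nabla\varphi\cdot u=\dv(\varphi u)$ has mean zero on $K$. We define the inner and outer parts of $u$ by
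\begin{align*}
\Phi u:=\varphi u-\CB(\nabla\varphi\cdot u),\qquad\Psi u:=u-\Phi u.
\end{align*}
For $\Xi\in\{\Omega,\BR^n\}$, the operator $\Phi$ maps $\Cs(\Xi)$ into $\Cs(\Xi\cap B_{a+1})$, and $\Psi$ maps it into $\Cs(\Omega)$. By continuity, the same is true with $\W^{1,2}_{0,\sigma}$ in place of $\Cs$. Moreover,
\begin{align}\label{eq:Psi}
\|\Psi u\|_p\leq C\|u\|_p,\qquad\|\nabla\Psi u\|_p\leq C\big(\|\nabla u\|_p+\|u\|_{p,K}\big).
\end{align}
The point of the next proposition is that only $\L^2$-norms appear on the right of~\eqref{eq:error}.

\begin{prop}\label{prop:cutoff}
Let $\Xi\in\{\Omega,\BR^n\}$, and let $u$ solve the problem on $\Xi$ with a datum $H$ that is defined on $\BR^n$ and vanishes in $K$. Then there is a family $E$ of distributions supported in $\overline K$ such that
\begin{enumerate}
\item $\Phi u$ solves the problem on $\Xi\cap B_{a+1}$ with datum $\varphi H+E$;
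\item $\Psi u$ solves the problem on $\Omega$ and on $\BR^n$ with datum $(1-\varphi)H-E$;
\end{enumerate}
and
\begin{align}\label{eq:error}
[E]\leq C\big(\|u\|_{2,K}+\|\nabla_\mu u\|_{2,K}\big).
\end{align}
\end{prop}

\begin{proof}
Let $\pi$ be a pressure for $u$. In $K$ we have $\nabla\pi=\Delta u-\lambda u$, so $\pi$ is harmonic there. For $h\in\Cc(K)$ with mean zero,
\begin{align*}
\Big|\int_K\pi_jh\Big|=\Big|\int_K\lambda_ju_j\cdot\CB h+\nabla u_j:\nabla\CB h\Big|\leq C(1+\mu_j)\|(\mu_ju_j,\nabla u_j)\|_{\L^2(K)}\|h\|_{\L^2(K)}.
\end{align*}
After subtracting a constant from each $\pi_j$, we thus have $\|(1+\mu)^{-1}\pi\|_{2,K}\leq C\|\nabla_\mu u\|_{2,K}$. Since $\nabla\varphi$ has compact support in $K$, the mean value property gives
\begin{align}\label{eq:pressure}
\|(1+\mu)^{-1}\pi\nabla\varphi\|_p\leq C\|\nabla_\mu u\|_{2,K}.
\end{align}

Put $b:=\CB(\nabla\varphi\cdot u)$. The product rule shows that
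\begin{align*}
(\lambda-\Delta)\Phi u+\nabla(\varphi\pi)=\varphi H+E\quad\text{in }\Xi,
\end{align*}
where $E:=(1+\mu)g+\dv G$ with
\begin{align*}
g:=(1+\mu)^{-1}(\pi\nabla\varphi+u\Delta\varphi-\lambda b),\qquad G:=\nabla b-2u\otimes\nabla\varphi.
\end{align*}
This proves (1). Subtracting from the equation for $u$, we get
\begin{align*}
(\lambda-\Delta)\Psi u+\nabla((1-\varphi)\pi)=(1-\varphi)H-E\quad\text{in }\Xi.
\end{align*}
All terms vanish in $B_a$, so this equation holds in $\Xi\cup B_a=\BR^n$. This proves (2).

Let $M$ denote the sum of the two norms on the right of~\eqref{eq:error}. As $p\leq2^*$, Sobolev's inequality and the bounds for $\CB$ yield
\begin{align*}
\|\nabla b\|_p\leq C\|u\|_{p,K}\leq CM,\qquad\|\mu b\|_p\leq C\|\mu\nabla b\|_2\leq C\|\mu u\|_{2,K}\leq CM.
\end{align*}
Together with~\eqref{eq:pressure} and $|\lambda_j|/(1+\mu_j)\leq\mu_j$, this gives $\|(g,G)\|_p\leq CM$. The same bound holds in $\L^1$ and $\L^2$, because $g$ and $G$ vanish outside $K$.

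Finally, write $g=\dv G_0$, where $G_0$ is the gradient of the Newtonian potential of $g$. Then $|G_0|\leq C|x|^{1-n}*|g|$. Since $n\geq3$, the kernel $|x|^{1-n}$ belongs to $\L^1+\L^r$ for every $r\geq2$. Young's inequality gives $\|G_0\|_r\leq C(\|g\|_r+\|g\|_1)\leq CM$ for $r=2$ and $r=p$. The representation $E=\mu g+\dv(G+G_0)$ now proves~\eqref{eq:error}.
\end{proof}

\section{The Stokes operator in exterior Lipschitz domains}\label{sec:exterior}
\noindent
The proof has five steps. The first two establish the main estimate for $p\geq2$, the third dualizes it, and the last two derive the theorems. For admissible $p$ we put
\begin{align}\label{eq:gamma}
\gamma:=\begin{cases}0&\text{if }p<n,\\ n/2-n/p&\text{if }p\geq n.\end{cases}
\end{align}
Then $0\leq\gamma<1$ because $p<2^*$, and $1-\gamma<n/p$ because $n\geq3$. The second case in~\eqref{eq:gamma} occurs only for $n=3$.

\subsection*{Step 1: Data with bounded support}

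\begin{lemm}\label{lem:near}
Let $p\geq2$ be admissible. If $w$ solves the problem on $\Omega$ with a datum $H$ supported in $\overline{B_{R+1}}$, then
\begin{align*}
\|\nabla_\mu w\|_2+\|\nabla_\mu w\|_p\leq C[H].
\end{align*}
\end{lemm}

\begin{proof}
The energy inequality gives $\|\nabla_\mu w\|_2\leq C[H]$. By H\"older's and Sobolev's inequalities,
\begin{align*}
\|w\|_{2,K_{R+1}}\leq C\|w\|_{2^*}\leq C\|\nabla w\|_2\leq C[H].
\end{align*}
Apply Proposition~\ref{prop:cutoff} with $a=R+1$. We have $\varphi_aH=H$ and $[E]\leq C[H]$. Thus $\Phi_aw$ solves the problem on $D$ with datum $H+E$, and $\Psi_aw$ solves it on $\BR^n$ with datum $-E$. Lemma~\ref{lem:model} bounds both parts of $w=\Phi_aw+\Psi_aw$.
\end{proof}

\subsection*{Step 2: General data}

\begin{prop}\label{prop:main}
Let $p\geq2$ be admissible and let $f,F$ be families in $\L^2(\Omega)\cap\L^p(\Omega)$. The solution on $\Omega$ with datum $\mu f+\dv F$ satisfies
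\begin{align*}
\|\mu u\|_p+\|\kappa^\gamma\nabla u\|_p\leq C\|(f,F)\|_p.
\end{align*}
\end{prop}

\begin{proof}
Put $M:=\|(f,F)\|_p$. Let $(f^0,F^0)$ and $(f^\infty,F^\infty)$ be the restrictions of $(f,F)$ to $B_{R+1}$ and to its complement, and let $H^0:=\mu f^0+\dv F^0$ and $H^\infty:=\mu f^\infty+\dv F^\infty$. H\"older's inequality gives $[\kappa^\gamma H^0]\leq CM$.

Let $v$ be the solution on $\BR^n$ with datum $H^\infty$. Then $\|\nabla_\mu v\|_p\leq CM$ by Lemma~\ref{lem:model}. Since $1-\gamma<n/p$, the relation $1/s=1/p-(1-\gamma)/n$ defines an exponent $s\in(p,\infty)$. H\"older's inequality and Lemma~\ref{lem:Sobolev} yield
\begin{align}\label{eq:local}
\|\kappa^\gamma v\|_{p,K_R}\leq C\|\mu^\gamma v\|_s\leq C\|\nabla_\mu v\|_p\leq CM.
\end{align}
Hence, by~\eqref{eq:Psi},
\begin{align}\label{eq:far}
\|\mu\Psi_Rv\|_p+\|\kappa^\gamma\nabla\Psi_Rv\|_p\leq CM.
\end{align}

The datum $H^\infty$ vanishes in $B_{R+1}$, so we may apply Proposition~\ref{prop:cutoff} with $a=R$ to the family $\kappa^\gamma v$. It shows that $\kappa^\gamma\Psi_Rv$ solves the problem on $\Omega$ with datum $\kappa^\gamma H^\infty-E$, and $[E]\leq CM$ by~\eqref{eq:error},~\eqref{eq:local}, and H\"older's inequality. Therefore
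\begin{align*}
w:=\kappa^\gamma(u-\Psi_Rv)
\end{align*}
solves the problem on $\Omega$ with datum $\kappa^\gamma H^0+E$, which is supported in $\overline{B_{R+1}}$. Lemma~\ref{lem:near} gives
\begin{align}\label{eq:w}
\|\nabla_\mu w\|_2+\|\nabla_\mu w\|_p\leq CM.
\end{align}
Adding~\eqref{eq:far} and~\eqref{eq:w} proves the bound for $\kappa^\gamma\nabla u$, and also the one for $\mu u$ if $\gamma=0$.

If $\gamma>0$, then $1/2-1/p=\gamma/n$, so Lemma~\ref{lem:Sobolev} applies with $(1-\gamma,2,p)$ in place of $(\gamma,r,s)$. Since $\mu_j\kappa_j^{-\gamma}=\max\{\mu_j,\mu_j^{1-\gamma}\}$, we obtain
\begin{align*}
\|\mu(u-\Psi_Rv)\|_p\leq\|\mu w\|_p+\|\mu^{1-\gamma}w\|_p\leq\|\mu w\|_p+C\|\nabla_\mu w\|_2\leq CM.
\end{align*}
With~\eqref{eq:far}, this is the bound for $\mu u$.
\end{proof}

\subsection*{Step 3: Duality}

\begin{corr}\label{cor:res}
For every admissible $p$ and every family $f$ in $\L^2(\Omega)\cap\L^p(\Omega)$,
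\begin{align}\label{eq:resest}
\|\lambda U_\lambda f\|_p+\|\kappa^\gamma\mu\nabla U_\lambda f\|_p\leq C\|f\|_p.
\end{align}
\end{corr}

\begin{proof}
Let $u:=U_\lambda f$. If $p\geq2$, apply Proposition~\ref{prop:main} to $\mu u$, which has datum $\mu f$.

Let $p<2$, so that $\gamma=0$. Given families $g,G$ in $\Cc(\Omega)$, let $z$ solve the problem on $\Omega$ with parameters $\overline{\lambda_j}$ and datum $\mu g-\dv G$. Testing the equation for $u_j$ with $z_j$ and the one for $z_j$ with $u_j$ gives
\begin{align*}
\int_\Omega\mu_ju_j\cdot\overline{g_j}+\nabla u_j:\overline{G_j}=\int_\Omega f_j\cdot\overline{z_j}.
\end{align*}
Multiply by $\mu_j$ and sum over $j$. By Proposition~\ref{prop:main} for $p'$,
\begin{align*}
|\langle\mu\nabla_\mu u,(g,G)\rangle|\leq\|f\|_p\|\mu z\|_{p'}\leq C\|f\|_p\|(g,G)\|_{p'}.
\end{align*}
Thus $\|\mu\nabla_\mu u\|_p\leq C\|f\|_p$, which is~\eqref{eq:resest}.
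\end{proof}

\subsection*{Step 4: The operator $A_p$ and the proof of Theorem~\ref{th:MR}}
Let $p$ be admissible and $X:=\L^p_\sigma(\Omega)$. From now on $\lambda$ is a single number in $\Sigma_\theta$. For $f\in\L^2\cap\L^p$, the zero extension of $U_\lambda f$ lies in $\W^{1,p}(\BR^n;\BC^n)$ by~\eqref{eq:resest}. As $\partial\Omega$ is Lipschitz, $U_\lambda f\in\W^{1,p}_0(\Omega;\BC^n)$. By~\eqref{eq:density} and~\eqref{eq:resest}, $U_\lambda$ therefore extends to a bounded operator
\begin{align}\label{eq:U}
U_\lambda:\L^p(\Omega;\BC^n)\to\W^{1,p}_{0,\sigma}(\Omega)\subset X.
\end{align}
The resolvent identity and~\eqref{eq:resest} carry over to these extensions by density.

For $\phi\in\Cs(\Omega)$ we have $\lambda U_\lambda\phi-\phi=U_\lambda\Delta\phi\to0$ in $\L^p$ as $\lambda\to+\infty$. Since $\lambda U_\lambda$ is uniformly bounded, $\lambda U_\lambda f\to f$ for every $f\in X$. By the resolvent identity, the kernel of $U_\lambda$ does not depend on $\lambda$. Hence $U_\lambda$ is injective on $X$.

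The graph of the restriction of $\lambda+A_2$ to the space~\eqref{eq:part} is
\begin{align*}
\{(U_\lambda f,f)\mid f\in X\cap\L^2_\sigma(\Omega)\}.
\end{align*}
Its closure in $X\times X$ is $\{(U_\lambda f,f)\mid f\in X\}$, which is again a graph because $U_\lambda$ is injective on $X$. So the closure $A_p$ exists, $\Sigma_\theta\subset\rho(-A_p)$, and
\begin{align*}
(\lambda+A_p)^{-1}=U_\lambda|_X.
\end{align*}
The domain of $A_p$ contains $\Cs(\Omega)$ and is therefore dense. It embeds continuously into $\W^{1,p}_{0,\sigma}(\Omega)$ by~\eqref{eq:U} with $\lambda=1$. Finally,~\eqref{eq:resest} says that $\{\lambda(\lambda+A_p)^{-1}\mid\lambda\in\Sigma_\theta\}$ is $\CR$-bounded. Proposition~\ref{prop:Weis} now yields the bounded analytic semigroup and Theorem~\ref{th:MR}. \qed

\subsection*{Step 5: Proof of Theorem~\ref{th:semigroup}}
It remains to prove~\eqref{eq:LpLq} and~\eqref{eq:grad}. Fix $\pi/2<\theta'<\theta$, let $\Gamma_t$ be the boundary of $\Sigma_{\theta'}\setminus\{|\lambda|\leq1/t\}$, oriented upwards, and put
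\begin{align*}
S(t):=\frac1{2\pi\mathrm i}\int_{\Gamma_t}\e^{t\lambda}U_\lambda\dd\lambda\qquad(t>0).
\end{align*}
For admissible $p$, this formula defines consistent operators on the spaces $\L^p(\Omega;\BC^n)$. They take values in $\L^p_\sigma(\Omega)$ and restrict to $T(t)$ on $\L^p_\sigma(\Omega)$. On $\L^2$ we have $S(t)=\e^{-tA_2}\BP_\Omega$, so $S(t)$ is self-adjoint and $S(t)=S(t/2)^2$. Inserting~\eqref{eq:resest} into the integral gives
\begin{align}\label{eq:diag}
\|S(t)f\|_p\leq C\|f\|_p,\qquad\text{and}\qquad\|\nabla S(t)f\|_p\leq Ct^{-1/2}\|f\|_p\quad\text{if }p<n.
\end{align}

Let $p\leq q$ be admissible, and choose an admissible $r>2$ with $r'\leq p\leq q\leq r$. Put $\beta:=n(1/2-1/r)\in(0,1)$. The Gagliardo--Nirenberg inequality and~\eqref{eq:diag} on $\L^2$ give
\begin{align*}
\|S(t)f\|_r\leq C\|S(t)f\|_2^{1-\beta}\|\nabla S(t)f\|_2^\beta\leq Ct^{-\beta/2}\|f\|_2.
\end{align*}
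By self-adjointness, the same bound holds from $\L^{r'}$ to $\L^2$. Composing the two and recalling~\eqref{eq:diag}, we find that
\begin{align*}
\|S(t)\|_{\L^{p_0}\to\L^{q_0}}\leq Ct^{-\frac n2(\frac1{p_0}-\frac1{q_0})}\qquad\text{for }(p_0,q_0)\in\{(r',r),(r',r'),(r,r)\}.
\end{align*}
The point $(1/p,1/q)$ lies in the convex hull of the three points $(1/p_0,1/q_0)$. The Riesz--Thorin theorem therefore gives~\eqref{eq:LpLq} for $f\in\Cs(\Omega)$, and for such $f$ we know that $T(t)f\in\L^q_\sigma(\Omega)$. If $q<n$, then~\eqref{eq:diag} also gives
\begin{align*}
\|\nabla S(t)f\|_q\leq Ct^{-1/2}\|S(t/2)f\|_q\leq Ct^{-\frac12-\frac n2(\frac1p-\frac1q)}\|f\|_p.
\end{align*}
All three statements extend to $f\in\L^p_\sigma(\Omega)$ by density. \qed

\begin{rema}\label{rem:endpoint}
Estimate~\eqref{eq:grad} also holds for $q=n$, as was first shown in~\cite{Wat}. This exponent is admissible only if $n=3$. In Step~2 take $p=3$, $N=1$, and $F=0$, so that $v=\mu(\lambda-\Delta)^{-1}\BP_{\BR^3}f^\infty$. The kernel $\e^{-\sqrt\lambda|x|}/(4\pi|x|)$ of $(\lambda-\Delta)^{-1}$ has $\L^{3/2}$-norm at most $C\mu^{-1}$, whence $\|v\|_\infty\leq C\|f\|_3$. Thus the outer inequality in~\eqref{eq:local} holds with $\gamma=0$. The rest of Step~2 then works with $\gamma=0$, and Steps~3 and~5 give the claim.
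\end{rema}

\begin{rema}
The boundedness of $\BP_\Omega$ on $\L^p$ for admissible $p$, which enters the mild formulation of the Navier--Stokes equations, is a consequence of the proof. For $f\in\L^2\cap\L^p$ we have $\lambda U_\lambda f\to\BP_\Omega f$ in $\L^2$ as $\lambda\to+\infty$, so~\eqref{eq:resest} and Fatou's lemma give $\|\BP_\Omega f\|_p\leq C\|f\|_p$. For this implication on bounded domains see Shen~\cite[App.~B]{She26}.
\end{rema}

\end{document}
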